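\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\ee}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Conditioned random walks with long memory]{Conditioned local limit theorems for random walks with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n$ be the partial sums of a fractionally integrated linear process, for example a FARIMA process, with Hurst index $H\in(0,1)$, $H\neq 1/2$. The innovations are independent and may have any centered law with sufficiently many moments. Let $\tau_x$ be the first time when $x+S_n$ becomes negative. We find the exact asymptotic of $\PP(x+S_n\in y+[0,\Delta],\,\tau_x>n)$. One formula holds uniformly for $x$, $y$ and $\Delta$ from the microscopic scale up to the order $n^H$. It is the product of $n^{H-2}$, two boundary functions and a kernel depending only on $H$. We also find the exact asymptotics of $\PP(\tau_x>n)$ and $\PP(\tau_x=n)$. No non-lattice assumption is needed. The proof replaces the Markov property by a decoupling inequality that is uniform in the barrier, and uses a Gaussian coupling that preserves the endpoint of the walk exactly.
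\end{abstract}

\maketitle
\tableofcontents

\section{Main results}

\subsection{Introduction and assumptions}
Let $(\xi_j)_{j\in\Z}$ be independent identically distributed real random variables. Fix $H\in(0,1)\setminus\{1/2\}$, put $d=H-1/2$, and consider the stationary sequence
\[
X_k=\sum_{j\ge0}a_j\xi_{k-j},\qquad\text{where}\quad \sum_{j\ge0}a_jz^j=(1-z)^{-d}g(z),\quad g(z)=\sum_{j\ge0}g_jz^j .
\]
Set $S_n=X_1+\dots+X_n$ and $\tau_x=\inf\{k\ge1:x+S_k<0\}$ for $x\in\R$. This paper is about the probability
\begin{equation}\label{object}
\PP\big(x+S_n\in y+[0,\Delta],\ \tau_x>n\big).
\end{equation}

For independent increments, \eqref{object} is well understood after the work of Caravenna \cite{Ca}, Vatutin and Wachtel \cite{VW}, Doney \cite{Do} and Denisov and Wachtel \cite{DW}. Grama and Xiao \cite{GX1} treated various ranges of $x$, $y$ and $\Delta$ without the Wiener--Hopf factorization, with a view to dependent increments, and in \cite{GX2} they merged these ranges into one heat kernel formula. Conditioned local limit theorems are also known for finite Markov chains \cite{GLL} and for products of random matrices \cite{GQX,GX3}. These dependent models have short memory and a Brownian scaling limit.

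Much less is known when the scaling limit is a fractional Brownian motion $B^H$. Molchan \cite{Mol} proved that $B^H$ stays above $-1$ on $[0,T]$ with probability $T^{H-1+o(1)}$, and M\"onch \cite{Mo} recently obtained the exact asymptotic for $H<1/2$. For walks with stationary increments, Aurzada, Guillotin-Plantard and P\`ene \cite{AGP} determined the order of $\PP(\tau_x>n)$ under various assumptions. Their bounds in general differ by a slowly varying factor, and they are asymptotically exact for symmetric walks with steps in $\{-1,0,1\}$. For local probabilities there are predictions in the physics literature. The first passage density should decay like $n^{H-2}$ (Ding and Yang \cite{DY}), and the density of a surviving particle should vanish like $y^{1/H-1}$ at the boundary (Zoia, Rosso and Majumdar \cite{ZRM}). To our knowledge, no conditioned local limit theorem has been published for a walk with $H\ne1/2$, even a Gaussian one.

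We prove such a theorem for general innovations, under the following conditions.

\smallskip
\noindent\textbf{A1.} \emph{The $g_j$ are real, $g_j=O(j^{-3})$, and $g$ has no zero on the unit circle.}

\smallskip
\noindent\textbf{A2.} \emph{$\E\xi_0=0$, $\E\xi_0^2=1$ and $\E|\xi_0|^p<\infty$, where $p=p(H,g)$ is the finite constant fixed in Section \ref{sec-coupling}.}
\smallskip

Condition A1 holds for every stationary invertible FARIMA model. Condition A2 holds for every normalized law with all moments, for instance for $\xi_0=\pm1$. Our value of $p$ is large, and we do not claim that it is optimal. Under A1 and A2 we have $\E S_n^2\sim\sigma^2n^{2H}$ with $\sigma>0$. We multiply $g$ by a constant so that $\sigma=1$. Then $n^{-H}S_{[nt]}$ converges in law to the standard fractional Brownian motion $B^H$ (Davydov \cite{Da}).

The limits are expressed through $B^H$. Put $\nu=1/H-1$ and $\mu_H=\E\max_{[0,1]}B^H$. For $s,t>0$ define $F_H$ and $\psi_H$ by
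\[
F_H(s)=\PP\big(\min_{[0,1]}B^H\ge-s\big),\qquad \psi_H(s,t)\,dt=\PP\big(s+B^H_1\in dt,\ \min_{[0,1]}B^H\ge-s\big).
\]
We show in Proposition \ref{gauss} that the limit $\kappa_H=\lim_{s\to0}s^{-\nu}F_H(s)$ exists in $(0,\infty)$; for $H<1/2$ this is the result of \cite{Mo}. The same proposition shows that
\[
\Psi_H(s,t)=(st)^{-\nu}\psi_H(s,t)
\]
has a continuous, symmetric and strictly positive version on the closed quadrant $[0,\infty)^2$, and that
\[
\phi_H^+(t)=\kappa_H^{-1}\,t^{\nu}\,\Psi_H(0,t),\qquad t\ge0,
\]
is a probability density. It takes the place of the Rayleigh density.

The dual walk is $S_k^*=-(X_0+\dots+X_{1-k})$, and $\tau_x^*$ is its exit time. Throughout, $(\alpha_n)$ is any positive sequence tending to $0$, and $A\ge1$ is any fixed number.

\subsection{The tail of the exit time}
The first result introduces the two boundary functions. They replace the harmonic functions of the classical theory.

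\begin{theorem}\label{thm-tail}
Assume A1 and A2. There is a continuous non-decreasing function $V:\R\to\R_+$ such that, as $n\to\infty$, uniformly in $x\in[0,\alpha_nn^H]$,
\[
\PP(\tau_x>n)\sim\kappa_H\,V(x)\,n^{H-1}.
\]
There is a non-decreasing function $V^*:\R\to\R_+$ such that $n^{1-H}\PP(\tau_x^*>n)\to\kappa_HV^*(x)$ at its continuity points. Both functions are strictly positive on $\R_+$ and equivalent to $x^\nu$ as $x\to\infty$. Moreover,
\begin{equation}\label{varkappa}
\int_{-\infty}^0V(x)\,dx=\int_{-\infty}^0V^*(x)\,dx=\varkappa_H:=\frac{H\mu_H}{\kappa_H}.
\end{equation}
\end{theorem}

\subsection{The conditioned local limit theorem}
Our main result covers starting and arrival points near the boundary, far from it, and at all scales in between.

\begin{theorem}\label{thm-main}
Assume A1 and A2, and let $\Delta_0>0$. Then, as $n\to\infty$, uniformly in $x,y\in[0,An^H]$ and $\Delta\in[\Delta_0,An^H]$,
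\[
\PP\big(x+S_n\in y+[0,\Delta],\ \tau_x>n\big)\sim\frac{V(x)}{n^{2-H}}\int_y^{y+\Delta}V^*(t)\,\Psi_H\Big(\frac{x}{n^H},\frac{t}{n^H}\Big)\,dt .
\]
\end{theorem}

The function $g$ and the law of the innovations enter only through $V$ and $V^*$. In contrast with the independent case, there is no distinction between lattice and non-lattice laws. For starting points near the boundary the theorem takes the following form.

\begin{corollary}\label{cor}
Assume A1 and A2, and fix $\Delta>0$. The following hold uniformly in $x\in[0,\alpha_nn^H]$.

1. Uniformly in $y\in[A^{-1}n^H,An^H]$, the probability \eqref{object} is equivalent to
\[
\Delta\,\frac{\kappa_HV(x)}{n}\,\phi_H^+\Big(\frac y{n^H}\Big).
\]

2. Uniformly in $y\in[0,\alpha_nn^H]$, it is equivalent to
\[
\frac{(1-H)\kappa_H^2}{H\mu_H}\,\frac{V(x)}{n^{2-H}}\int_y^{y+\Delta}V^*(t)\,dt .
\]

3. For every $t>0$, $\PP(x+S_n\le tn^H\mid\tau_x>n)\to\int_0^t\phi_H^+(s)\,ds$.
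\end{corollary}

Since $\phi_H^+(t)\sim(1-H)\varkappa_H^{-1}t^{1/H-1}$ as $t\to0$ (see Theorem \ref{thm-exit}), this confirms the exponent predicted in \cite{ZRM} and its universality in our class of walks. If one formally puts $H=1/2$, then $\kappa_H=\mu_H=\sqrt{2/\pi}$, and the first two formulas become those of \cite[Theorems 1.2 and 1.3]{GX1}.

\subsection{Local limit theorem for the exit time}

\begin{theorem}\label{thm-exit}
Assume A1 and A2. Then, as $n\to\infty$, uniformly in $x\in[0,An^H]$,
\[
\PP(\tau_x=n)\sim\varkappa_H\,\frac{V(x)}{n^{2-H}}\,\Psi_H\Big(\frac x{n^H},0\Big).
\]
Moreover $\varkappa_H\Psi_H(0,0)=(1-H)\kappa_H$, so that $\PP(\tau_x=n)\sim\frac{1-H}n\,\PP(\tau_x>n)$ uniformly in $x\in[0,\alpha_nn^H]$.
\end{theorem}

\subsection{Method of the proof}
The proofs in \cite{DW,GX1} cut the trajectory into pieces and apply the Markov property. Here the pieces remain correlated at every scale, and we argue differently.

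For Gaussian innovations we prove a decoupling inequality (Proposition \ref{decouple}). It says that two deformations of the path at well separated time scales affect the probability of survival almost multiplicatively, whatever the barrier is. It comes from the covariance representation of Helffer and Sj\"ostrand \cite{HS} and a conjugation by weights in the manner of Combes and Thomas \cite{CT}. This combination is standard for correlation decay in convex spin systems. Our weight is a small power of time, and the work is to show that it nearly commutes with fractional integration.

A suitable deformation makes the late part of the barrier irrelevant. Hence the effect of an early deformation does not depend on where the path ends. This gives the Gaussian case in Section \ref{sec-gauss}. The exponent is identified through the relation between persistence and the expected maximum, an idea taken from \cite{AGP,LS}.

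General innovations are treated in Section \ref{sec-univ} by strong approximation, which was applied to conditioned walks in \cite{DW}. The approximation error is unbounded, so it is too large for a local theorem. We therefore keep the true innovations in short windows around the times $0$ and $n$. We cancel the error that each block of innovations makes in $S_n$ by a small adapted shift of the next block in the past. The error is thus sent to infinity and $S_n$ is matched exactly. This step needs $H\ne1/2$. Adapted shifts of the noise are a familiar coupling tool in ergodic theory, see for instance \cite{Ha}. Finally, the decoupling inequality shows that each window contributes one factor.

The letter $c$ denotes positive constants that may change from line to line. They may depend on $H$, $g$, $A$ and the law of $\xi_0$.

\section{A decoupling inequality}

\subsection{Preliminary results}
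Put $\br k=(1+k^2)^{1/2}$, and let $\ell^2_\beta$ be the space of real sequences on $\Z$ with norm $\|u\|_\beta=(\sum_j\br j^{2\beta}u_j^2)^{1/2}$. We write $u\cdot v=\sum_ju_jv_j$ and $\beta_0=\frac14\min\{H,1-H\}$. Set $a_j=0$ for $j<0$. By A1 and the asymptotics of binomial coefficients,
\begin{equation}\label{coef}
a_j\sim\frac{g(1)}{\Gamma(d)}\,j^{d-1}\quad(j\to\infty),\qquad |a_j-a_{j-1}|\le c\br j^{d-2}.
\end{equation}
For $k\in\Z$ define
\[
s_k(j)=\sum_{i\le k-j}a_i-\sum_{i\le-j}a_i,\qquad(\cS u)_k=s_k\cdot u .
\]
Thus $\cS u$ vanishes at $0$ and has increments $a*u$. For $k\ge0$ we have $S_k=(\cS\xi)_k$ and $S_k^*=(\cS\xi)_{-k}$. Also $s_k\in\ell^2_{\beta_0}$ and
\begin{equation}\label{holder}
\|s_k-s_j\|_0\le c|k-j|^H .
\end{equation}
We call $u$ a \emph{lift} of $h$ if $\cS u=h$ at the times under consideration.

Let $G$ be the convolution by $(g_j)$. By the weighted Wiener lemma, $G^{-1}$ is the convolution by a sequence $\tilde g$ with $\sum_j\br j|\tilde g_j|<\infty$. Hence $G$ and $G^{-1}$ are bounded on the $\ell^2$ and $\ell^\infty$ spaces with weight $\br j^\beta$, uniformly in $|\beta|\le1$. If $\cS^0$ denotes $\cS$ in the case $g=1$, then $\cS=\cS^0G$.

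Our deformations are built from the ramps $\rho_j(k)=\min\{k^+/j,1\}$, $j\ge1$.

\begin{lemma}\label{ramp}
Let $J\subset\Z$ be an interval with $j$ points. The sequence that vanishes at $0$ and has increments $j^{-1}\one_J$ has a lift $u$ with
\[
\|u\|_\beta\le c\,(j+\operatorname{dist}(0,J))^\beta j^{-H},\qquad|\beta|\le\beta_0 .
\]
\end{lemma}

\begin{proof}
Since $G^{-1}$ is bounded, we may take $g=1$. Let $J=[i,i+j)$, and let $\gamma_k$ be the coefficients of $(1-z)^{d-1}$, with $\gamma_k=0$ for $k<0$. Then $u_k=j^{-1}(\gamma_{k-i}-\gamma_{k-i-j})$ is a lift, and it vanishes for $k<i$. For $i\le k\le i+2j$ we have $|u_k|\le cj^{-1}(\br{k-i}^{-d}+\br{k-i-j}^{-d})$. For $k>i+2j$ we have $|u_k|\le c(k-i)^{-d-1}$. The bound follows by summation, because $|\beta|<\min\{H,1-H\}$.
\end{proof}

The next lemma says that multiplying a path by a small power of time is nearly the same as multiplying its lift. It is proved in the Appendix.

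\begin{lemma}\label{mult}
There exist $\delta\in(0,\beta_0/4]$ and a bounded linear map $M:\ell^2_\delta\to\ell^2_{-\delta}$ such that, with $w_k=\br k^{2\delta}$, for all $u\in\ell^2_\delta$ and $k\in\Z$,
\[
(\cS Mu)_k=w_k(\cS u)_k,\qquad Mu\cdot u\ge\tfrac12\|u\|_\delta^2,\qquad|(Mu)_k-w_ku_k|\le c\br k^{\delta-1/2}\|u\|_\delta .
\]
\end{lemma}

We fix this $\delta$ and put $\theta=\delta/10$.

We shall use two consequences of the Cameron--Martin formula. Let $Y$ be a Gaussian vector, let $h$ have Cameron--Martin norm at most $t$, and let $E$ be a Borel set. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cm1}
\PP(Y\in E)\ge e^{-t^2}\,\PP(Y+h\in E)^2 .
\end{equation}
Truncating the density gives, for every $\lambda>0$,
\begin{equation}\label{cm2}
\PP(Y+h\in E)\le e^{t\lambda+t^2/2}\,\PP(Y\in E)+e^{-\lambda^2/2},
\end{equation}
and the same inequality with $Y$ and $Y+h$ exchanged.

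\subsection{Formulation of the result}
We need Gaussian innovations whose variance is reduced in two windows. Given integers $n,l\ge1$ and a number $\Lambda\ge1$, let
\[
W=[-l,l]\cup[n-l,n+l].
\]
Let $D$ be the diagonal operator equal to $\Lambda$ on $W$ and to $1$ elsewhere. Put $Z=\cS D^{-1/2}\zeta$, where the $\zeta_j$ are independent standard normal variables. For $\Lambda=1$ this is the walk with Gaussian innovations, which we denote by $S^G$. The Cameron--Martin norm of $\cS u$ for $Z$ is at most $\Lambda^{1/2}\|u\|_0$.

We always have $\Lambda,l\le n^\theta$ and $n$ large. Since $\sum_{j\in W}s_n(j)^2\le c\,l\,n^{2d^+}$, the variance of $Z_n$ is then of order $n^{2H}$.

\begin{proposition}\label{decouple}
Let $I_1,\dots,I_n$ be intervals with non-empty interior, possibly unbounded, and put
\[
\Phi(u)=\log\PP\big(Z_k+(\cS u)_k\in I_k,\ 1\le k\le n\big).
\]
Then, for $u,v\in\ell^2_\delta$,
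\[
|\Phi(u+v)-\Phi(u)-\Phi(v)+\Phi(0)|\le c\,\Lambda^3l\,\|u\|_\delta\|v\|_{-\delta},
\]
where $c$ does not depend on $n$ or on the intervals. The same holds if the condition at time $n$ is replaced by taking the density at a given point.
\end{proposition}

\subsection{Proof of Proposition \ref{decouple}}
In this proof paths are restricted to $\{1,\dots,n\}$, and $\cS^{T}z=\sum_kz_ks_k$. The covariance matrix $\Sigma=\cS D^{-1}\cS^T$ of $Z$ is invertible, since the spectral density of $(X_k)$ is positive almost everywhere.

The indicator of the closure of $I_k$ is a decreasing limit of functions $e^{-U_k}$, where $U_k$ is smooth and convex with bounded derivatives of orders two and higher. It is therefore enough to bound the mixed derivative $\partial_u\partial_v\Phi$, at an arbitrary point $u_0$, when
\[
\Phi(u_0)=\log\int e^{-\mathcal E(z)}dz,\qquad\mathcal E(z)=\tfrac12(z-\cS u_0)\cdot\Sigma^{-1}(z-\cS u_0)+\sum_kU_k(z_k).
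\]
Let $\mathbf E$ be the expectation for the probability measure proportional to $e^{-\mathcal E}$. Then
\[
\partial_u\partial_v\Phi=-\cS u\cdot\Sigma^{-1}\cS v+\mathbf{Cov}\big(z\cdot\Sigma^{-1}\cS u,\ z\cdot\Sigma^{-1}\cS v\big).
\]
By the Helffer--Sj\"ostrand formula \cite{HS}, the covariance equals $\mathbf E(F\cdot\Sigma^{-1}\cS v)$. Here the vector field $F$ is square integrable together with its gradient, and is the weak solution of
\[
\big(-\Delta+\nabla\mathcal E\cdot\nabla+\operatorname{diag}(U_k'')\big)F=\Sigma^{-1}(\cS u-F).
\]
Test this equation against $(m_kF_k)_k$, where the $m_k$ are positive constants. The left side gives $\sum_km_k\mathbf E(|\nabla F_k|^2+U_k''F_k^2)$, which is non-negative. Hence
\begin{equation}\label{pos}
\mathbf E\big((m_kF_k)_k\cdot\Sigma^{-1}(\cS u-F)\big)\ge0 .
\end{equation}

Define the random sequence $f=D^{-1}\cS^T\Sigma^{-1}(\cS u-F)\in\ell^2_\delta$. Then $F=\cS(u-f)$, and $\cS v'\cdot\Sigma^{-1}(\cS u-F)=v'\cdot Df$ for all $v'\in\ell^2_{-\delta}$. In particular,
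\[
\partial_u\partial_v\Phi=-\mathbf E(v\cdot Df).
\]
Apply \eqref{pos} with $m_k=1$, and then with $m_k=w_k$, using $(w_kF_k)_k=\cS M(u-f)$. This gives
\begin{equation}\label{two}
\mathbf E(f\cdot Df)\le\mathbf E(u\cdot Df),\qquad\mathbf E(Mf\cdot Df)\le\mathbf E(Mu\cdot Df).
\end{equation}
Write $N_\beta=(\mathbf E\|f\|_\beta^2)^{1/2}$. The first inequality yields $N_0\le\Lambda^{1/2}\|u\|_0$. By Lemma \ref{mult},
\begin{align*}
Mf\cdot Df&=Mf\cdot f+(\Lambda-1)\sum_{j\in W}(Mf)_jf_j\ \ge\ \tfrac12\|f\|_\delta^2-c\Lambda\|f\|_\delta\sum_{j\in W}\br j^{\delta-1/2}|f_j|\\
&\ge\tfrac12\|f\|_\delta^2-c\Lambda l\,\|f\|_\delta\big(\|f\|_0+n^{-1/2}\|f\|_\delta\big).
\end{align*}
For large $n$ we have $c\Lambda ln^{-1/2}\le1/4$. The second inequality in \eqref{two} then gives
\[
N_\delta\le c\Lambda lN_0+c\Lambda\|u\|_\delta\le c\Lambda^{3/2}l\,\|u\|_\delta .
\]
Since $|\mathbf E(v\cdot Df)|\le\Lambda\|v\|_{-\delta}N_\delta$, the first assertion follows. The second follows by shrinking $I_n$ to a point, because the density in question is positive and continuous. \qed

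\section{Conditioned local limit theorem for Gaussian innovations}\label{sec-gauss}

This section proves a ratio estimate for the process $Z$ and deduces the Gaussian case of the main results.

\subsection{A non-asymptotic ratio theorem}
For $Y=x+Z+\cS u$, put $P_m(x;u)=\PP(Y_k\ge0,\ 1\le k\le m)$. Let $q_n(x,y;u)$ be the continuous density defined by
\[
\PP(Y_n\in dy;\ Y_k\ge0,\ 1\le k<n)=q_n(x,y;u)\,dy,\qquad y\in\R .
\]
Let $r_0$ be a large constant. For $r_0\le r\le n^H$ put $R=n^H/r$ and
\[
\mathcal I_r=[R,\ n^H\log r]\ \text{ if }R>1,\qquad\mathcal I_r=[-r^\theta,\ n^H\log r]\ \text{ if }R=1 .
\]
The notation $a\approx b$ means $a=(1+O(r^{-\theta}))\,b$.

\begin{proposition}\label{ratio}
Suppose that $\Lambda,l\le r^\theta$, $\|u\|_0=O(r^\theta)$ and $\|u\|_\delta=O(r^\theta R^{\delta/H})$. Let $x,y\in\mathcal I_r$ and $n/4\le m\le n$, and put $t_0=\log r+\|u\|_0+x^-+y^-$. Then
\begin{equation}\label{lower}
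\min\big\{n^Hq_n(x,y;u),\ P_n(x;u)\big\}\ge\exp(-c\Lambda t_0^2\log^2r)\ge\exp(-cr^{4\theta}),
\end{equation}
and
\begin{equation}\label{rat}
\frac{q_n(x,y;u)}{q_n(x,y;0)}\approx\frac{P_m(x;u)}{P_m(x;0)} .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Oscillation of the bridge.} Let $t_0\le t\le r^{3\theta}$, and put $b_k=\E(Z_kZ_n)/\E Z_n^2$. Given $Y_n=y$, the path $Y$ has the law of
\[
x+(Z_k-b_kZ_n)+(\cS u)_k+b_k\big(y-x-(\cS u)_n\big).
\]
By \eqref{holder}, the increment of the random term between $j$ and $k$ has variance at most $c|k-j|^{2H}$. The increment of the other terms is at most $ct_0|k-j|^H$. By chaining and Gaussian concentration there is $c_1\ge1$ such that, for $1\le j\le n$,
\begin{equation}\label{osc}
\PP\Big(\max_{k\le j}\big(|Y_k-x|+|Y_{n-k}-y|\big)>c_1tj^H\ \Big|\ Y_n=y\Big)\le e^{-t^2}.
\end{equation}
The same bound holds for $\max_{k\le j}|Y_k-x|$ without conditioning.

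Let $j_0$ be the largest of the numbers $1,2,4,\dots$ with $c_1tj_0^H\le R$, and let $j_0=1$ if there is none. If $j_0>1$, then $x,y\ge R$. Let $\mathcal J$ be the set of powers of two in $[j_0,n/2]$. It has $O(\log r)$ elements. With a large constant $c_2$, put
\[
h(k)=c_2t\sum_{j\in\mathcal J}j^H\rho_j(k),\qquad\bar k=\min\{k,n-k\}.
\]
Then $h(k)\ge c_2t(k/2)^H$ for $j_0\le k\le n/2$, and $h(n)$ is of order $tn^H$. Applying \eqref{osc} for $j\in\mathcal J\cup\{n\}$, we get
\begin{equation}\label{above}
\PP\big(Y_k+h(\bar k)<0\text{ for some }0<k<n\ \big|\ Y_n=y\big)+\PP\Big(\max_{k\le n}|Y_k|>h(n)\Big)\le ce^{-t^2}\log r .
\end{equation}

\emph{The lower bound.} Take $t=t_0$. On $[0,n]$ we have $\rho_j(\bar k)=\rho_j(k)-\rho_j(k-n+j)$. By Lemma \ref{ramp}, the function $h(\bar k)$ has a lift of $\ell^2$-norm at most $ct_0\log r$. It vanishes at $n$, so its Cameron--Martin norm for the bridge is at most $c\Lambda^{1/2}t_0\log r$. The density of $Y_n$ at $y$ is at least $n^{-H}e^{-ct_0^2}$. Thus \eqref{above} and \eqref{cm1} give the bound for $q_n$. The bound for $P_n$ follows by integrating over $y\in[n^H,2n^H]$.

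\emph{The ratio.} Now take $t=r^{3\theta}$ and $n_0=[n/4]$. Let $v_0$ and $v$ be the lifts, given by Lemma \ref{ramp}, of
\[
h(n)\rho_{n_0}(k)\qquad\text{and}\qquad h(n)\rho_{n_0}(k)-c_2t\sum_{j\in\mathcal J}j^H\rho_j(k-n+j).
\]
The two functions agree for $k\le n_0$, and the second equals $h(n-k)$ for $n_0\le k\le n$. Both lifts have $\ell^2_{-\delta}$-norm $O(r^{4\theta}n^{-\delta})$. For $u$ and any sequence with such a norm, the bound in Proposition \ref{decouple} is $O(r^{9\theta-\delta/H})=O(r^{-\theta})$.

Let $f_u$ be the density of $Y_n$ on the event $\{Y_k+h(n)\rho_{n_0}(k)\ge0,\ 1\le k\le n_0\}$. Then $f_u(y)\ge q_n(x,y;u+v)\ge q_n(x,y;u)$. By \eqref{above}, the first two terms differ by at most $cn^{-H}e^{-r^{6\theta}}\log r$, which is negligible by \eqref{lower}. The same is true with $0$ in place of $u$. Hence Proposition \ref{decouple} gives
\[
\frac{q_n(x,y;u)}{q_n(x,y;0)}\approx\frac{q_n(x,y;u+v)}{q_n(x,y;v)}\approx\frac{f_u(y)}{f_0(y)} .
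\]

The deformation $(y-y')\rho_{n-n_0}(k-n_0)$ moves the endpoint and leaves the path unchanged up to time $n_0$. Proposition \ref{decouple} therefore gives $f_u(y)/f_0(y)\approx f_u(y')/f_0(y')$ for $|y'|\le h(n)$. Multiply by $f_0(y')$ and integrate. The values $|y'|>h(n)$ are negligible by \eqref{above} and \eqref{lower}, so
\[
\frac{f_u(y)}{f_0(y)}\approx\frac{P_{n_0}(x;u+v_0)}{P_{n_0}(x;v_0)}\approx\frac{P_m(x;u+v_0)}{P_m(x;v_0)}\approx\frac{P_m(x;u)}{P_m(x;0)} .
\]
The second step again uses \eqref{above} and \eqref{lower}, and the third uses Proposition \ref{decouple}.
\end{proof}

Lemmas \ref{ramp} and \ref{mult} and the bound \eqref{holder} hold for negative times as well. After moving the origin to $n$, the same proofs therefore give Propositions \ref{decouple} and \ref{ratio} for the reversed path $(Z_{n-k}-Z_n)_k$, with the weights centered at $n$.

\subsection{An identity for stationary increments}
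The following argument is that of \cite{AGP,LS}.

\begin{lemma}\label{ident}
Assume A1 and A2. Then
\[
\int_{-\infty}^0\PP(\tau_x>n)\,dx=\int_{-\infty}^0\PP(\tau_x^*>n)\,dx\sim H\mu_H\,n^{H-1}.
\]
\end{lemma}

\begin{proof}
Let $e_n=-\E\min_{0\le k\le n}S_k$ and $m_n=\min_{1\le k\le n}S_k$. Then $\E m_n^-=e_n$, and $\E m_n=-e_{n-1}$ by stationarity. So the first integral is $\E m_n^+=e_n-e_{n-1}$. The dual walk has the law of $(S_{n-k}-S_n)_k$, hence it has the same $e_n$, and the two integrals are equal.

The Marcinkiewicz--Zygmund inequality gives $\E|S_k-S_j|^p\le c|k-j|^{pH}$. As $pH>1$, chaining gives $\E\max_{k\le n}|S_k|^p\le cn^{pH}$. The invariance principle then yields $e_n\sim\mu_Hn^H$. Since $\E m_n^+$ is non-increasing, the monotone density theorem completes the proof.
\end{proof}

\subsection{The Gaussian asymptotics}
Let $\Lambda=l=1$, and write $P_n^G(x)=P_n(x;0)$ and $q_n^G(x,y)=q_n(x,y;0)$. Both functions are log-concave by Pr\'ekopa's theorem. The function $q_n^G$ is symmetric, because $S^G$ and its dual have the same law.

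\begin{proposition}\label{gauss}
The objects $\kappa_H$, $\Psi_H$ and $\phi_H^+$ have the properties stated in Section 1.1. There are a positive non-decreasing function $V^G$ on $\R$, with $V^G(x)\sim x^\nu$ as $x\to\infty$, and a sequence $\pi_n\sim\kappa_Hn^{H-1}$ such that
\begin{equation}\label{gtail}
P_n^G(x)=\pi_nV^G(x)\big(1+O((R/n^H)^\theta)\big)\quad\text{for }-n^{H\theta}\le x\le R,\quad1\le R\le n^H/r_0 .
\end{equation}
Moreover, uniformly in $x,y\in[-n^{H\theta},An^H]$,
\begin{equation}\label{gloc}
q_n^G(x,y)\sim n^{H-2}\,V^G(x)V^G(y)\,\Psi_H\big(x^+/n^H,y^+/n^H\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Moving the starting point by one scale.} Let $x,x',y\in\mathcal I_r$ with $x,x'\le2R$, and let $n/4\le m\le n$. We claim that
\begin{equation}\label{step}
\frac{q_n^G(x',y)}{q_n^G(x,y)}\approx\frac{P_m^G(x')}{P_m^G(x)} .
\end{equation}
Put $j=\max\{1,[(Rr^{-\theta})^{1/H}]\}$, and let $u$ be the lift of $(x'-x)\rho_j$. By Lemma \ref{ramp}, $u$ satisfies the hypotheses of Proposition \ref{ratio}. The paths $x+Z+\cS u$ and $x'+Z$ agree from time $j$ on. If $j=1$, then \eqref{step} is \eqref{rat}.

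If $j>1$, then $x,x'\ge R\ge r^\theta j^H$, and the survival events of the two paths differ only when $\min_{k\le j}Z_k<-R$. By \eqref{osc}, this has probability at most $e^{-cr^{2\theta}}$, with or without conditioning on the endpoint. That is negligible compared with the bound $\exp(-c\log^4r)$ which \eqref{lower} gives for $n^Hq_n^G(x',y)$ and $P_n^G(x')$. This proves \eqref{step}.

\emph{The boundary function.} By \eqref{step}, $P_m^G(x')/P_m^G(x)\approx P_n^G(x')/P_n^G(x)$. Keep $R$ fixed and double $n$ repeatedly. The errors are summable, so $P_n^G(x')/P_n^G(x)$ has a positive limit, which it approaches with relative error $O(r^{-\theta})$. Chaining over $R=1,2,4,\dots$, we obtain \eqref{gtail} with $V^G(x)=\lim_nP_n^G(x)/P_n^G(0)$ and $\pi_n=P_n^G(0)$. We normalize these below.

By Lemma \ref{ident}, $\pi_n\to0$. By \eqref{lower}, $P_n^G(sn^H)$ is bounded below for each $s>0$. Thus $V^G$ is not constant. Being log-concave and non-decreasing, it is integrable on $(-\infty,0]$. The values $x<-n^{H\theta}$ contribute at most $\E(S_1^G-n^{H\theta})^+$ to the integral in Lemma \ref{ident}. Hence $n^{1-H}\pi_n$ has a positive finite limit $c_3$.

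The function $F_H$ is log-concave and, by \eqref{lower}, positive on $(0,\infty)$. So it is continuous there, and $P_n^G(sn^H)\to F_H(s)$. Take $x=R=\ee n^H$ in \eqref{gtail}. As $H\nu=1-H$ and $V^G$ is monotone, every limit point of $c_3x^{-\nu}V^G(x)$ as $x\to\infty$ equals $\ee^{-\nu}F_H(\ee)(1+O(\ee^\theta))$. Since $\ee$ is arbitrary, $c_3x^{-\nu}V^G(x)$ and $\ee^{-\nu}F_H(\ee)$ converge to the same limit $\kappa_H\in(0,\infty)$. Multiply $V^G$ by $c_3/\kappa_H$ and divide $\pi_n$ by this number. This gives the stated normalization.

\emph{The kernel.} Put $\Psi_n(x,y)=n^{2-H}q_n^G(x,y)/(V^G(x)V^G(y))$. By \eqref{step} and \eqref{gtail}, $\Psi_n(x',y)\approx\Psi_n(x,y)$ under the conditions of \eqref{step}. By symmetry, the same holds in the second variable.

Let $\ee$ be small and $x,y\in[-n^{H\theta},n^H\log(1/\ee)]$. Go through $R=1,2,4,\dots$ while $R\le\ee n^H$. At each step, raise first $x$ and then $y$ to the level $\min\{2R,\ee n^H\}$ if they are below it. Summing the errors gives
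\begin{equation}\label{raise}
\Psi_n(x,y)=(1+O(\ee^\theta))\,\Psi_n(x\vee\ee n^H,\ y\vee\ee n^H).
\end{equation}

The functions $\log(n^Hq_n^G(sn^H,tn^H))$ are concave in $(s,t)$ and bounded above. By \eqref{lower} they are locally bounded below on $(0,\infty)^2$. So they are relatively compact for locally uniform convergence. By the invariance principle, every limit is the logarithm of a continuous version of $\psi_H$. Hence $\Psi_n(sn^H,tn^H)\to\Psi_H(s,t)>0$ locally uniformly on $(0,\infty)^2$.

Passing to the limit in \eqref{raise}, we get $\Psi_H(s,t)=(1+O(\ee^\theta))\Psi_H(s\vee\ee,t\vee\ee)$ for $s,t\le\log(1/\ee)$. Thus $\log\Psi_H$ extends continuously to $[0,\infty)^2$, and \eqref{gloc} follows from \eqref{raise}. Finally, with $L=\log(1/\ee)$,
\[
(1+O(\ee^\theta))\int_0^Lt^\nu\Psi_H(0,t)\,dt=\ee^{-\nu}\int_0^L\psi_H(\ee,t)\,dt=\ee^{-\nu}\big(F_H(\ee)+O(e^{-L^2/4})\big).
\]
The right side tends to $\kappa_H$, so $\phi_H^+$ is a probability density.
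\end{proof}

\section{Conditioned local limit theorem for general innovations}\label{sec-univ}

We compare $S$ with a hybrid walk whose innovations are Gaussian outside $W$. We then compare the hybrid walk with $S^G$.

\subsection{A coupling that preserves the endpoint}\label{sec-coupling}
Put $h_0=H-d^+=\min\{H,1/2\}$ and $\gamma=H\theta/4$, and set
\[
l=[n^\gamma],\qquad\Lambda=l^4,\qquad T=n^\eta,\qquad T_1=T^{2+1/h_0},\qquad\ee_n=T^2l^{d-3/4}.
\]
Here $\eta>0$ is fixed so small that
\begin{equation}\label{eta}
T^4T_1^{2\nu+1}\le n^{\gamma h_0/4}.
\end{equation}
The constant in A2 is $p=11/\eta$, so that $nT^{-p}=n^{-10}$. Note that $\ee_n$ is of the order of a negative power of $n$.

The \emph{hybrid walk} is $\widetilde S=\cS\tilde\xi$, where
\[
\tilde\xi_j=\xi_j+\Lambda^{-1/2}\tilde\zeta_j\quad(j\in W),\qquad\tilde\xi_j=\zeta_j\quad(j\notin W).
\]
The variables appearing here are independent, and $\zeta_j,\tilde\zeta_j$ are standard normal. From now on paths are indexed by $0\le k\le n$. We call two random paths \emph{close in law} if the probabilities $\mathsf p,\mathsf p'$ that they give to any Borel set satisfy
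\[
\mathsf p'=\big(1+O(Tn^{-h_0}\log n)\big)\mathsf p+O(n^{-10}).
\]

\begin{lemma}\label{coupling}
One can construct $S$ together with paths $S'$ and $S''$ that are close in law to $\widetilde S$ and $S^G$, respectively, so that outside an event of probability $O(n^{-10})$,
\begin{gather*}
S_n=S_n'=S_n'',\qquad|S_k-S_k'|+|S_k-S_k''|\le cT(1+\bar k)^{d^+}\quad(0\le k\le n),\\
|S_k-S_k'|\le\ee_n\quad\text{whenever }\bar k\le l^{1/4}.
\end{gather*}
\end{lemma}

\begin{proof}
By Sakhanenko's theorem \cite{Sa}, $N$ independent copies of $\xi_0$ can be coupled with $N$ independent standard normal variables so that the maximal difference of the partial sums has $p$-th moment at most $cN$. Apply this independently on the four intervals $[-n,-l)$, $[-l,l]$, $(l,n-l)$ and $[n-l,n+l]$, whose union we call $B_0$, and on each $B_i=[-2^in,-2^{i-1}n)$, $i\ge1$. This couples $\xi$ with $\zeta$. Take $\tilde\zeta$ independent of both.

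Call $B_i$ \emph{good} if the partial sums of $\xi-\zeta$ on each of its intervals are at most $2^{i/4}T$ in absolute value. For $i=0$ we also require $|\tilde\zeta_j|\le T$ on $W$. All blocks are good except with probability
\[
O\Big(\sum_i2^in\,(2^{i/4}T)^{-p}\Big)=O(n^{-10}).
\]
We construct $S'$. The construction of $S''$ is the same with $\zeta$ in place of $\tilde\xi$, and it does not use \eqref{e2} below.

\emph{The errors.} Write $S-\widetilde S=\sum_{i\ge0}e^{(i)}$, where $e^{(i)}=\cS((\xi-\tilde\xi)\one_{B_i})$. On good blocks, summation by parts and \eqref{coef} give, for $0\le j<k\le n$,
\begin{align}
|e_k^{(0)}-e_j^{(0)}|&\le cT\sum_q|a_{k-q}-a_{j-q}|\le cT(k-j)^{d^+},\label{e0}\\
|e_k^{(i)}-e_{k-1}^{(i)}|&\le c\,2^{i/4}T(2^in)^{d-1}\qquad(i\ge1).\label{e1}
\end{align}
Moreover,
\begin{equation}\label{e2}
|e_k^{(0)}-e_{k-1}^{(0)}|\le cTl^{d-1}\qquad\text{if }\bar k\le l/2 .
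\end{equation}
Indeed, the indices outside $W$ are at distance at least $l/2$ from $k$, so they contribute $O(Tl^{d-1})$ after summation by parts. The indices in $W$ contribute at most $c\|\Lambda^{-1/2}\tilde\zeta\one_W\|_0\le cTl^{-3/2}$.

\emph{Passing each error to the next block.} Let $\chi^{(i)}=\cS\one_{B_i}$ for $i\ge1$. By \eqref{coef}, its increments on $[0,n]$ have constant sign and are of order $(2^in)^d$. For $i\ge0$ put
\[
t_{i+1}=e_n^{(i)}/\chi_n^{(i+1)}\ \text{ if $B_i$ is good},\qquad t_{i+1}=0\ \text{ otherwise}.
\]
Define $v=\sum_{i\ge1}t_i\one_{B_i}$ and $S'=\cS(\tilde\xi+v)$. By \eqref{e0} and \eqref{e1},
\[
|t_1|\le cTn^{d^+-d-1},\qquad|t_{i+1}|\le c\,2^{i/4}T(2^in)^{-1}\quad(i\ge1).
\]
Hence we always have $\|v\|_0\le t:=cTn^{-h_0}$.

When all blocks are good, each term of
\[
S-S'=\sum_{i\ge0}\big(e^{(i)}-t_{i+1}\chi^{(i+1)}\big)
\]
vanishes at time $n$. The increments of $S-S'-e^{(0)}$ are $O(Tn^{d^+-1})$. We estimate $S_k-S_k'$ from the nearer of the times $0$ and $n$, using \eqref{e0} and \eqref{e2}. This gives the stated pathwise bounds.

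\emph{The law of $S'$.} The number $t_{i+1}$ is determined by the variables attached to $B_i$, and these are independent of the blocks with larger index. So
\[
d\mathbb Q=\exp\big(-v\cdot\zeta-\tfrac12\|v\|_0^2\big)\,d\PP
\]
defines a probability measure. Under $\mathbb Q$, the sequence $\zeta+v$ on $B_{i+1}$ is standard normal given the blocks $B_0,\dots,B_i$, and the law of the variables attached to $B_0$ is unchanged. Thus $S'$ has under $\mathbb Q$ the law of $\widetilde S$. The exponential martingale inequality bounds both $\PP(v\cdot\zeta>t\lambda)$ and $\mathbb Q(-v\cdot(\zeta+v)>t\lambda)$ by $e^{-\lambda^2/2}$. Therefore $\PP$ and $\mathbb Q$ satisfy the analogue of \eqref{cm2} in both directions. Take $\lambda=\log n$.
\end{proof}

\subsection{Comparison with the hybrid walk}
Let $x\in[-AT,An^H]$ and $n/4\le m\le n/2$. Let $I\subset[-AT,An^H]$ be an interval of length at least $1/n$. For a barrier $b=(b_k)$, let $E[b]$ be one of the following sets of paths $z$:
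\begin{enumerate}
\item[(a)] $x+z_k\ge b_k$ for $1\le k\le m$;
\item[(b)] $x+z_k-z_n\ge b_k$ for $n-m\le k<n$;
\item[(c)] $x+z_k\ge b_k$ for $1\le k<n$, and $x+z_n\in I$.
\end{enumerate}
Put $\omega(x)=(1+x^+)^\nu$. Let $\mathfrak m=\omega(x)n^{H-1}$ in cases (a) and (b), and $\mathfrak m=\omega(x)n^{H-2}\int_I\omega$ in case (c).

\begin{lemma}\label{compare}
In all three cases, $\PP(\widetilde S\in E[-1])\le cT_1^{2\nu}\mathfrak m$ and
\begin{equation}\label{sandwich}
\PP(\widetilde S\in E[\ee_n])-cT^{-2}\mathfrak m\le\PP(S\in E[0])\le\PP(\widetilde S\in E[-\ee_n])+cT^{-2}\mathfrak m .
\end{equation}
In cases (a) and (b), $\PP(S\in E[0])\sim P_m^G(x)$ uniformly in $x\in[n^{H/2},An^H]$.
\end{lemma}

\begin{proof}
Let $b_k=cT(1+\bar k)^{d^+}$, with $c$ so large that on the good event of Lemma \ref{coupling} the three paths are within $b-1$ of each other. For $1\le j\le n/2$ define
\[
h_k^{(j)}=cT\sum_ii^{d^+}\rho_i(\bar k),
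\]
where $i$ runs over the powers of two in $[j/2,n/2]$. This function is non-negative and vanishes at $0$ and $n$. With a suitable constant, $h_k^{(j)}\ge2b_k$ when $\bar k\ge j$. By Lemma \ref{ramp} it has a lift of $\ell^2$-norm $O(Tj^{-h_0})$. Adding $h^{(j)}$ to a barrier translates the corresponding set of paths by $h^{(j)}$.

Take first $j=T^{2/h_0}$. Then $b\le T_1+h^{(j)}$, and the lift has norm $O(1/T)$. By \eqref{cm2} with $\lambda=\log n$,
\begin{equation}\label{crude}
\begin{aligned}
\PP(S^G\in E[-b])&\le(1+o(1))\,\PP(S^G\in E[-T_1])+O(n^{-10}),\\
\PP(S^G\in E[b])&\ge(1-o(1))\,\PP(S^G\in E[T_1])-O(n^{-10}).
\end{aligned}
\end{equation}
A constant barrier amounts to translating $x$ and $I$. So Proposition \ref{gauss} gives
\begin{equation}\label{crude2}
\PP(S^G\in E[-b])\le cT_1^{2\nu}\mathfrak m .
\end{equation}
On the good event, $S'\in E[-1]$ implies $S''\in E[-b]$. This proves the first assertion.

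On the same event, $S''\in E[b]$ implies $S\in E[0]$, which implies $S''\in E[-b]$. For $x\ge n^{H/2}$ we have $T_1=o(x)$. Hence $P_m^G(x\pm T_1)\sim P_m^G(x)$, by \eqref{gtail} and the continuity of $F_H$. Together with \eqref{crude}, this proves the last assertion.

Now take $j=l^{1/4}$. Suppose, on the good event, that $S\in E[0]$ and $S'\notin E[-\ee_n]$, or that $S'\in E[\ee_n]$ and $S\notin E[0]$. The endpoints agree, and $|S_k-S_k'|\le\ee_n$ for $\bar k\le j$. So the barrier is violated at a time with $\bar k>j$. It follows that
\[
S''\in E[-b]\setminus E[-b+h^{(j)}].
\]
The set removed here is both a subset and a translate of $E[-b]$. By \eqref{cm2} and \eqref{crude2}, this event has probability at most
\[
cTl^{-h_0/4}(\log n)\,T_1^{2\nu}\mathfrak m+O(n^{-10}),
\]
which is $O(T^{-2}\mathfrak m)$ by \eqref{eta}. By the first assertion and \eqref{eta}, replacing $S'$ by $\widetilde S$ also costs $O(T^{-2}\mathfrak m)$. This proves \eqref{sandwich}.
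\end{proof}

\subsection{Factorization for the hybrid walk}
Let $\widetilde P_m(x)$ and $\widetilde P_m^*(x)$ denote $\PP(\widetilde S\in E[0])$ in cases (a) and (b). Let $\tilde q_n(x,y)$ be the density of $x+\widetilde S_n$ on the event that $x+\widetilde S_k\ge0$ for $1\le k<n$. In this subsection $r=n^H$, so that $R=1$ and $\approx$ refers to a relative error $O(n^{-H\theta})$.

\begin{lemma}\label{factor}
There are positive functions $L_n$ and $L_n^*$ such that, for $x,y\in[-AT,An^H]$ and $n/4\le m\le n/2$, up to additive errors $O(n^{-10})$,
\[
\widetilde P_m(x)\approx L_n(x)P_m^G(x),\qquad\widetilde P_m^*(y)\approx L_n^*(y)P_m^G(y),\qquad\tilde q_n(x,y)\approx L_n(x)L_n^*(y)\,q_n^G(x,y).
\]
\end{lemma}

\begin{proof}
Both $\widetilde S$ and $S^G$ have the law of $Z+\cS u+\cS u'$, where $Z,u,u'$ are independent, $u$ is supported on $[-l,l]$ and $u'$ on $[n-l,n+l]$. For $\widetilde S$ the entries of $u$ and $u'$ have the law of $\xi_0$. For $S^G$ they are normal with variance $1-1/\Lambda$.

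Discard the event that some entry exceeds $l$ in absolute value. The density of $Z_n$ is bounded. So this changes the three quantities by $O(n^{-10})$ for $\widetilde S$, and by $O(e^{-l^2/3})$ for $S^G$. The latter change is relatively negligible, since by \eqref{lower} the Gaussian quantities are at least $\exp(-cT^2\log^2n)$.

Fix $u$ and $u'$ with entries bounded by $l$. Then $\|u\|_\delta\le cl^2$ and $\|u'\|_{-\delta}\le cl^2n^{-\delta}$. Proposition \ref{decouple} gives
\[
q_n(x,y;u+u')\approx\frac{q_n(x,y;u)\,q_n(x,y;u')}{q_n(x,y;0)} .
\]
Let $P_m^*(y;\cdot)$ be the analogue of $P_m$ for the reversed path started at $y$. The function $q_n(x,y;\cdot)$ is also the killed density at $x$ of that path. Put
\[
\lambda_x(u)=\frac{P_n(x;u)}{P_n(x;0)},\qquad\lambda_y^*(u')=\frac{P_n^*(y;u')}{P_n^*(y;0)} .
\]
Proposition \ref{ratio} and its reversed version give
\begin{gather*}
q_n(x,y;u+u')\approx\lambda_x(u)\lambda_y^*(u')\,q_n(x,y;0),\\
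P_m(x;u)\approx\lambda_x(u)P_m(x;0),\qquad P_m^*(y;u')\approx\lambda_y^*(u')P_m^*(y;0).
\end{gather*}

The opposite window has no appreciable effect on the last two probabilities. Indeed, $P_m(x;u+u')=P_m(x;u)$ because $a_j=0$ for $j<0$. The sequence $u$ changes the reversed path at times $k\le n/2$ by at most $cl^2n^d\rho_n(k)$, and this function has Cameron--Martin norm $O(l^4n^{-1/2})$. Monotonicity, \eqref{lower} and \eqref{cm2} with $\lambda=r^{3\theta}$ give $P_m^*(y;u+u')\approx P_m^*(y;u')$.

Now average over $u$ and $u'$, first under the hybrid law and then under the Gaussian law. The lemma follows, with $L_n(x)$ the quotient of the two truncated means of $\lambda_x(u)$, and $L_n^*(y)$ the corresponding quotient for $\lambda_y^*(u')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-tail}}
Since $A$ is arbitrary, bounded shifts of $x$ do not affect the ranges below. Put
\[
U_m(x)=\PP(\tau_x>m)/\pi_m,\qquad V_n(x)=L_n(x)V^G(x).
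\]
The function $U_m$ is non-decreasing. Let $x\in[-AT,An^{H/2}]$ and $n/4\le m\le n/2$. By Lemma \ref{factor}, \eqref{gtail}, the first assertion of Lemma \ref{compare} and \eqref{eta},
\[
\widetilde P_m(x)/\pi_m=V_n(x)+O(T^{-2}\omega(x)).
\]
Thus \eqref{sandwich} gives
\begin{equation}\label{UV}
U_m(x-\ee_n)-cT^{-2}\omega(x)\le V_n(x)\le U_m(x+\ee_n)+cT^{-2}\omega(x).
\end{equation}
The middle term does not depend on $m$. Apply \eqref{UV} with $n,2n,4n,\dots$. Both $\ee_n$ and $T^{-2}$ decay like powers of $n$, so for all $m,m'\ge n/4$,
\[
U_{m'}(x)\le U_m(x+c\ee_n)+cT^{-2}\omega(x).
\]
Hence $V=\limsup_mU_m$ is finite and non-decreasing, and for $m\ge n/4$,
\begin{equation}\label{UVlim}
V(x-c\ee_n)-cT^{-2}\omega(x)\le U_m(x)\le V(x+c\ee_n)+cT^{-2}\omega(x).
\end{equation}
In particular, $U_m\to V$ at the continuity points of $V$.

Take $x=n^{H/2}$ in \eqref{UVlim} and use the last assertion of Lemma \ref{compare}. This gives $V(x)\sim x^\nu$ as $x\to\infty$. The same assertion, with \eqref{sandwich} and Lemma \ref{factor}, gives $L_n(x)\to1$ uniformly on $[2n^{H/2},An^H]$. Together with \eqref{UV} and \eqref{UVlim}, this shows that on the whole range $x\in[-AT,An^H]$,
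\begin{equation}\label{Vn}
(1-o(1))V(x-c\ee_n)-cT^{-2}\omega(x)\le V_n(x)\le(1+o(1))V(x+c\ee_n)+cT^{-2}\omega(x).
\end{equation}

Next, $\int_{-\infty}^{-T}\PP(\tau_x>m)\,dx\le\E(X_1-T)^+=O(n^{-10})$. Integrate \eqref{UVlim} over $[-T,0]$ with $m=[n/2]$, and use Lemma \ref{ident}. This gives $\int_{-\infty}^0V=\varkappa_H$. In particular $V(0-)>0$, so $V$ is comparable to $\omega$ on $\R_+$.

The argument so far applies equally to case (b). It yields $V^*$ with the stated properties, and \eqref{Vn} holds for $V_n^*=L_n^*V^G$ and $V^*$.

It remains to prove that $V$ is continuous. By \eqref{coef}, for a suitable choice of sign, $u=\pm l^{-1/2}\one_{[-2l,-l)}$ satisfies $(\cS u)_k\ge cl^{H-1}$ for all $k\ge1$. The hybrid innovations are standard normal on the support of $u$. So raising $x$ by $O(\ee_n)$ is dominated by a Cameron--Martin shift of norm $O(\ee_nl^{1-H})=O(T^2l^{-1/4})$. By \eqref{cm2}, the first assertion of Lemma \ref{compare} and \eqref{eta}, for every fixed $C$,
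\[
\widetilde P_m(x+C\ee_n)-\widetilde P_m(x-C\ee_n)=O\big(T^{-2}\omega(x)n^{H-1}\big).
\]
With \eqref{sandwich} and \eqref{UVlim}, this gives $V(x+\ee_n)-V(x-\ee_n)\to0$. Thus $V$ is continuous, and $V(x\pm c\ee_n)\sim V(x)$ uniformly on $\R_+$.

Finally, take $n=2m$. The uniform asymptotic of $\PP(\tau_x>m)$ follows from \eqref{UVlim} when $x\le n^{H/2}$, and from Lemma \ref{compare} and \eqref{gtail} for larger $x$. \qed

\subsection{Proof of Theorems \ref{thm-main} and \ref{thm-exit}}
Let $x\in[0,An^H]$, and consider case (c). We have
\[
\PP(\widetilde S\in E[\mp\ee_n])=\int_I\tilde q_n(x\pm\ee_n,\,t\pm\ee_n)\,dt .
\]
By Lemma \ref{factor} and \eqref{gloc}, the integrand equals
\[
(1+o(1))\,n^{H-2}\,V_n(x\pm\ee_n)\,V_n^*(t\pm\ee_n)\,\Psi_H\big(x/n^H,t^+/n^H\big)+O(n^{-10}).
\]
On our range, $\Psi_H$ is bounded above and below by positive constants. By \eqref{Vn}, $V_n(x\pm\ee_n)\sim V(x)$. Since $V^*$ is monotone,
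\[
\int_I\big(V^*(t+c\ee_n)-V^*(t-c\ee_n)\big)\,dt=O\big(\ee_n\,\omega(\sup I)\big).
\]
Hence \eqref{sandwich} and the dual version of \eqref{Vn} give
\begin{equation}\label{final}
\PP(x+S_n\in I,\ \tau_x\ge n)=\frac{V(x)}{n^{2-H}}\Big[(1+o(1))\int_IV^*(t)\,\Psi_H\Big(\frac x{n^H},\frac{t^+}{n^H}\Big)dt+\mathcal R\Big],
\end{equation}
where $|\mathcal R|\le cT^{-2}\int_I\omega+c\,\ee_n\,\omega(\sup I)$.

For Theorem \ref{thm-main}, take $I=[y,y+\Delta]$, with $2A$ in place of $A$. The left side of \eqref{final} is then \eqref{object}. Since $V^*$ is comparable to $\omega$ on $\R_+$ and $\Delta\ge\Delta_0$, we have $\mathcal R=o(\int_IV^*)$ uniformly.

For Theorem \ref{thm-exit}, take $I=[-T,0)$. The left side of \eqref{final} differs from $\PP(\tau_x=n)$ by at most $\PP(X_n<-T)=O(n^{-10})$. Also $\mathcal R\to0$, and $\int_IV^*\to\varkappa_H$ by \eqref{varkappa}. This proves the first assertion. Summing it over the times after $n$, with $x=0$, and comparing with Theorem \ref{thm-tail}, we get $\varkappa_H\Psi_H(0,0)=(1-H)\kappa_H$. \qed

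\begin{proof}[Proof of Corollary \ref{cor}]
Assertions 1 and 2 follow from Theorem \ref{thm-main}, the continuity of $\Psi_H$, the relation $V^*(t)\sim t^\nu$ and the value of $\Psi_H(0,0)$. For assertion 3, take $y=0$ and $\Delta=tn^H$ in Theorem \ref{thm-main} and divide by the asymptotic of Theorem \ref{thm-tail}.
\end{proof}

\section{Appendix: Proof of the multiplier lemma}

We prove Lemma \ref{mult}. Let $0<\delta\le\beta_0/4$ and $w(x)=\br x^{2\delta}$. The constants in this section do not depend on $\delta$.

\subsection{The case $g=1$}
Put $\alpha=1+d$. Let $b_q$ and $t_q$ be the coefficients of $(1-z)^\alpha$ and $(1-z)^{-\alpha}$, extended by zero to $q<0$. Then $s_k(i)=t_{k-i}-t_{-i}$, $\sum_qb_q=0$, and
\[
|b_q|\le c\br q^{-1-\alpha},\qquad|t_q|\le c\br q^d,\qquad|t_q-t_{q-1}|\le c\br q^{d-1}.
\]
The generating function of $(qb_q)$ is $-\alpha z(1-z)^{\alpha-1}$. Hence, for $N\ge1$,
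\begin{equation}\label{gen}
\Big|\sum_{q\le N}qb_q\Big|\le cN^{1-\alpha},\qquad\sum_{q\le N}qb_qt_{N-q}=-\alpha .
\end{equation}

Fix $i$ and put $f_k=w_ks_k(i)$. Let $M^0$ send the $i$-th unit sequence to $b*f$. Then $\cS^0(b*f)=f$. Indeed, $b*f$ is the convolution of the increments of $f$ with the coefficients of $(1-z)^d$. These increments are $O(|k|^{2\delta-1})$ as $k\to-\infty$. So a further convolution with the coefficients of $(1-z)^{-d}$ converges absolutely and returns the increments of $f$. Moreover $f_0=0$.

The convolution of $b$ with $(s_k(i))_k$ is the $i$-th unit sequence. Hence $M^0-w$ has the kernel
\[
K(j,i)=\sum_{q\ge1}b_q\,(w_{j-q}-w_j)\,s_{j-q}(i).
\]
With $I=\br i$ and $J=\br j$, we claim that
\begin{equation}\label{kernel}
|K(j,i)|\le c\,\delta J^{2\delta}(IJ)^{-1/2}\min\{I/J,\,J/I\}^{3\beta_0}.
\end{equation}

Put $\epsilon=\delta J^{2\delta}$, $Q_k=(\br k/J+J/\br k)^{\beta_0}$ and $r_q=w_{j-q}-w_j+qw'(j)$. We have $|w'(j)|\le c\epsilon/J$, and $|w_k-w_j|\le c\epsilon Q_k$ for all $k$. These bounds, and Taylor's formula when $q\le J/2$, give
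\[
|r_q|\le c\epsilon\,(q/J)^2Q_{j-q},\qquad0\le q\le9J .
\]

\emph{The range $I\le8J$.} Write $K(j,i)=K_1-t_{-i}K_0$, where, with $N=j-i\le9J$,
\[
K_0=\sum_{q\ge1}b_q(w_{j-q}-w_j),\qquad K_1=\sum_{1\le q\le N}b_qt_{N-q}(w_{j-q}-w_j).
\]
In $K_0$, use $w_{j-q}-w_j=-qw'(j)+r_q$ and \eqref{gen} for $q\le J/2$, and the bound $c\epsilon Q_{j-q}$ for $q>J/2$. This gives $|K_0|\le c\epsilon J^{-\alpha}$. Therefore
\[
|t_{-i}K_0|\le c\epsilon\,(IJ)^{-1/2}(I/J)^H .
\]
If $N\le0$, then $K_1=0$. Otherwise \eqref{gen} gives $K_1=\alpha w'(j)+\sum_{q\le N}b_qt_{N-q}r_q$, so
\[
|K_1|\le\frac{c\epsilon}J+\frac{c\epsilon}{J^2}\sum_{q=1}^N\Big(\frac{\br{N-q}}q\Big)^dQ_{j-q}\le\frac{c\epsilon}J=c\epsilon\,(IJ)^{-1/2}(I/J)^{1/2}.
\]
Here we used the Cauchy--Schwarz inequality, together with $2|d|<1$ and $2\beta_0<1$. This proves \eqref{kernel} in this range.

\emph{The range $I>8J$.} If $i>0$, then $s_k(i)=0$ for $k\le j$, so $K(j,i)=0$. Let $i<0$. On $|k|\le|i|/2$, the sequence $s_k(i)$ vanishes at $0$ and has increments $O(I^{d-1})$. We split the sum into three parts.

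For $q\le J/2$ we have
\[
(w_{j-q}-w_j)\,s_{j-q}(i)=-qw'(j)s_j(i)+O(\epsilon I^{d-1}q^2/J).
\]
By \eqref{gen}, these terms contribute $O(\epsilon I^{d-1}J^{-d})$. The terms with $J/2<q\le I/4$ contribute at most
\[
c\epsilon I^{d-1}\sum_{J/2<q\le I/4}q^{-\alpha}Q_{j-q}\le c\epsilon\,(I/J)^{\beta_0}\big(I^{d-1}J^{-d}+I^{-1}\big).
\]
The remaining terms contribute at most
\[
c\epsilon\sum_{q>I/4}q^{-1-\alpha}(q/J)^{\beta_0}\big(|t_{j-q-i}|+I^d\big)\le c\epsilon\,(I/J)^{\beta_0}I^{-1}.
\]
Now $I^{d-1}J^{-d}=(IJ)^{-1/2}(J/I)^{1-H}$ and $I^{-1}=(IJ)^{-1/2}(J/I)^{1/2}$. This completes the proof of \eqref{kernel}.

By \eqref{kernel},
\[
J^{-\delta}|K(j,i)|I^{-\delta}\le c\delta\,(IJ)^{-1/2}\min\{I/J,J/I\}^{2\beta_0}.
\]
The Schur test with the weight $I^{-1/2}$, and the Cauchy--Schwarz inequality in each row, give
\begin{equation}\label{Kb}
\|Ku\|_{-\delta}\le c\delta\|u\|_\delta,\qquad|(Ku)_j|\le c\br j^{\delta-1/2}\|u\|_\delta .
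\end{equation}
Thus $M^0$ extends to a bounded map $\ell^2_\delta\to\ell^2_{-\delta}$. Since $s_k\in\ell^2_\delta$, the identity $\cS^0M^0=w\cS^0$ extends by continuity.

\subsection{General $g$}
Put $M=G^{-1}M^0G$. Then $\cS M=w\cS$ and
\[
M-w=G^{-1}KG+G^{-1}(wG-Gw).
\]
For $q\ge1$ we have
\[
|w_j-w_{j-q}|\le c\delta\,q^{3/2}\br j^{\delta-1}\br{j-q}^\delta,
\]
as one checks separately for $q\le\br j/2$ and $q>\br j/2$. By A1, $\sum_qq^{3/2}|g_q|<\infty$. So $wG-Gw$ has norm at most $c\delta$ from $\ell^2_\delta$ to $\ell^2_{1-\delta}$, and in particular it satisfies both bounds in \eqref{Kb}. As $G$ and $G^{-1}$ are bounded on the weighted spaces, $M-w$ satisfies them too. Hence $Mu\cdot u\ge(1-c\delta)\|u\|_\delta^2$, and it remains to choose $\delta$ with $c\delta\le1/2$. \qed

\end{document}
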